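\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{2^\omega}
\newcommand{\grG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\newcommand{\sups}{\supseteq}
\newcommand{\rest}{{\restriction}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\si}{$\sigma$\nobreakdash-}
\newcommand{\hm}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\ssmz}{\ensuremath{\boldsymbol{\mathsf{Smz}}^\sharp}}
\newcommand{\Implies}{\ensuremath{\Rightarrow}}
\DeclareMathOperator{\hdim}{\dim_{\mathsf{H}}}
\DeclareMathOperator{\diam}{diam}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

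\begin{document}
\title[Sharp measure zero and meager-additive sets]
{Sharp measure zero and meager-additive sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zindulka's theorem that a set of reals
is meager-additive if and only if it has sharp measure zero. It replaces
Shelah's combinatorial characterization of meager-additive sets by one
application of the Baire category theorem, and it works in every locally compact
Polish group. The same scheme shows that the meager-additive and $\EE$-additive
subsets of $\Cset$ coincide.
\end{abstract}
\maketitle

\section{Introduction}

The sets of strong measure zero, introduced by Borel~\cite{Borel} in 1919, have
two classical descriptions. By Besicovitch~\cite{Bes}, they are the sets on which
all Hausdorff measures vanish. By Galvin, Mycielski and Solovay~\cite{GMS}, on the
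line they are the sets $X$ such that $X+M\neq\Rset$ whenever $M$ is meager.
Requiring $X+M$ to be meager gives the smaller class of \emph{meager-additive}
sets. Zindulka~\cite{Z1} found that this class has a metric description too.

\subsection*{Sharp measure zero}
We use the original definition.

\begin{defn}[{\cite[Definition 3.1]{Z1}}]\label{def}
A metric space $X$ is of \emph{sharp measure zero}, briefly \ssmz{}, if each
uniformly continuous image of $X$ in a complete metric space $Y$ lies in a
\si compact subset of $Y$ of Hausdorff dimension zero.
\end{defn}

\begin{thm}[{\cite{Z1}}]\label{intro1}
A subset of $\Cset$, $(\Cset)^n$ or $\Rset^n$ is meager-additive if and only if
it is \ssmz{}.
\end{thm}

Let $\EE$ be the \si ideal generated by the closed Haar null subsets of $\Cset$.
A set $X$ is \emph{$\EE$-additive} if $X+E\in\EE$ for all $E\in\EE$.

\begin{thm}[{\cite{Z1}}]\label{intro2}
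The meager-additive and the $\EE$-additive subsets of $\Cset$ are the same.
\end{thm}

We prove both theorems in their full forms, \cite[Theorems 5.1 and 5.2]{Z1}.
These are Theorems~\ref{mainM} and~\ref{mainE} below.

\subsection*{Earlier proofs}
In~\cite{Z1}, meager-additive sets are shown to be \ssmz{} by means of Shelah's
characterization~\cite[Theorem 18]{Sh}. The opposite implication passes through
$\EE$-additive sets. It uses upper Hausdorff measures of products, the
Bartoszy\'nski--Shelah description of $\EE$~\cite{BS}, and a theorem of
Pawlikowski~\cite{Paw}. Results of Weiss~\cite{W} then carry the equivalence from
$\Cset$ to $\Rset^n$.

A second proof, also by Zindulka~\cite{Z2} (see also~\cite{HZ}), shows directly
that \ssmz{} sets in locally compact Polish groups are meager-additive. For the
converse it rebuilds Shelah's combinatorics inside the group: it constructs a
system of grids, makes from them a base of the meager ideal, and analyzes when one
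basic set is contained in another. This needs a two-sided invariant metric, a
hypothesis that is still present in the recent account~\cite{Z3}.

\subsection*{The present proof}
We need no description of the meager ideal. Given a Hausdorff measure $\hm^h$, we
test $X$ against a single nowhere dense set $P$, obtained by deleting a sequence
of rapidly shrinking balls. It has a Steinhaus-type property: if $Q$ is a
nonempty relatively open subset of $P$ and $D$ is dense, then the complement of
$D+Q$ is $\hm^h$-null. If $X-P$ is meager, the Baire category theorem, applied in
$P$, covers $X$ by countably many closed complements of this kind.

That is the whole of the hard implication
(Lemmas~\ref{baire} and~\ref{key}). It treats $\Cset$ and $\Rset^n$ at once and
uses only a left-invariant metric. So the theorem holds in all locally compact
Polish groups, for instance in $\mathrm{SL}_2(\Rset)$. As far as we know, this
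generality is new.

The idea of splitting an additive set by the Baire category theorem comes from
Shelah's treatment of null-additive sets~\cite[Lemmas 7--9]{Sh}. The other
implications follow known lines, which we credit where they occur. We prove them
in full, so none of the cited results is assumed.

\medskip
Throughout, $B(x,r)$ is an open ball, and all radii are positive. A
\emph{portion} of a set $P$ is a nonempty relatively open subset of $P$.
The ideal of meager sets is denoted by $\MM$.

\section{Sharp measure zero via Hausdorff measure}

A \emph{gauge} is a nondecreasing right-continuous function
$h\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The
\emph{$h$-sum} of a countable family $\{A_i\}$ is $\sum_ih(\diam A_i)$. A set is
\emph{$h$-null} if it has countable covers with arbitrarily small $h$-sums, that
is, if its Hausdorff measure $\hm^h$ is zero. The $h$-null sets form a \si ideal.
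A set has Hausdorff dimension zero when it is null for all the gauges $r^s$, $s>0$.

If $\eps_1>\eps_2>\cdots$ tends to $0$, linear interpolation gives a continuous
gauge with
\begin{equation}\label{gauge}
  h(\eps_n)=1/n\qquad(n\geq1).
\end{equation}

The next lemma unwinds Definition~\ref{def}; compare~\cite[Section 3]{Z1}.

\begin{lem}\label{haus}
A subset $X$ of a complete metric space $(Z,d)$ is \ssmz{} if and only if, for
each gauge $h$, it is contained in a \si compact $h$-null subset of $Z$.
\end{lem}
\begin{proof}
$\Rightarrow$ Given $h$, choose $\eps_0>\eps_1>\cdots$ tending to $0$ with
$h(\eps_n)\leq2^{-n}$, and let $g(r)=\sum_{n\geq0}2^{-n}\min(1,r/\eps_n)$. This is
a continuous concave gauge. For $\eps_{n+1}\leq r\leq\eps_n$ we have
$g(r)\geq2^{-n}\geq h(r)$, so $g\geq h$ near $0$. The metric $g\circ d$ is
uniformly equivalent to $d$, hence complete. Definition~\ref{def}, applied to the
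inclusion of $X$ into $(Z,g\circ d)$, gives a \si compact $F\sups X$ that is null
for the gauge $r$ in the new metric. In the metric $d$ this says that $F$ is
$g$-null, so it is $h$-null.

$\Leftarrow$ Let $f\colon X\to Y$ be uniformly continuous with $Y$ complete, and
extend it uniformly continuously to $\overline X$. Choose $\eps_1>\eps_2>\cdots$
tending to $0$ so that $\diam f(A)\leq2^{-n}$ whenever $A\subs\overline X$ and
$\diam A\leq\eps_n$. Take $h$ as in~\eqref{gauge} and a \si compact $h$-null
$F\sups X$. If $s>0$, $A\subs\overline X$ and $\eps_{n+1}<\diam A\leq\eps_n$, then
\[
  (\diam f(A))^s\leq2^{-ns}\leq c_s\,h(\diam A),
  \qquad\text{where }c_s=\sup_n(n+1)2^{-ns}<\infty.
\]
So the \si compact set $f(F\cap\overline X)\sups f(X)$ has Hausdorff dimension zero.
\end{proof}

\section{\ssmz{}-sets and $\MM$-additive sets}

Let $\grG$ be a non-discrete locally compact Polish group with identity $e$ and a
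compatible left-invariant metric $d$. The examples to keep in mind are $\Cset$,
$(\Cset)^n$ and $\Rset^n$ with their usual metrics. The group is \si compact.
The metric is complete, since all closed balls of some fixed radius are compact.

A set $X\subs\grG$ is \emph{$\MM$-additive} if $XM\in\MM$ for all $M\in\MM$. It is
\emph{sharply $\MM$-additive} if for each $M\in\MM$ there is a \si compact
$F\sups X$ with $FM\in\MM$.

\begin{thm}\label{mainM}
The following conditions on $X\subs\grG$ are equivalent.
\begin{enum}
\item $X$ is \ssmz{},
\item $X$ is $\MM$-additive,
\item $X$ is sharply $\MM$-additive,
\item for each $M\in\MM$ there is a \si compact $F\sups X$ with $FM\neq\grG$.
\end{enum}
\end{thm}
\begin{proof}
Clearly (iii) implies (ii) and (iv).

(iv)\Implies(i) is Prikry's argument, as in~\cite[Section 3]{Z2}. Let $h$ be a
gauge. Cover a countable dense set by open balls with $h$-sum below $1/n$, and
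intersect the unions of these covers over $n$. This gives a comeager $h$-null set
$H$. Apply (iv) to $M=(\grG\setminus H)^{-1}$ and pick $z\notin FM$. Then
$F\subs zH$, so $F$ is $h$-null and Lemma~\ref{haus} applies.

The implications (ii)\Implies(i) and (i)\Implies(iii) are
Propositions~\ref{hard} and~\ref{easy} below.
\end{proof}

\subsection*{From $\MM$-additivity to sharp measure zero}

\begin{lem}\label{baire}
Let $P\subs\grG$ be a nonempty $G_\del$ set, and let $D_m$, $m\in\omega$, be open
sets such that $XP^{-1}\cap\bigcap_mD_m=\emptyset$. Then $X$ is covered by
countably many closed sets of the form $\grG\setminus D_mQ$, where $Q$ is a
portion of $P$.
\end{lem}
\begin{proof}
Let $Q$ range over a countable base of $P$ consisting of portions. Each $D_mQ$ is
open. Suppose that $x$ belongs to all of these sets. Then for each $m$ the
relatively open set $\{p\in P:xp^{-1}\in D_m\}$ meets every $Q$, so it is dense in
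$P$. By the Baire category theorem in $P$, some $p\in P$ satisfies
$xp^{-1}\in\bigcap_mD_m$. Hence $x\notin X$.
\end{proof}

\begin{lem}\label{key}
For each gauge $h$ and compact $C\subs\grG$ there is a nonempty nowhere dense
$G_\del$ set $P$ such that $C\setminus DQ$ is $h$-null for every dense
$D\subs\grG$ and every portion $Q$ of $P$.
\end{lem}
\begin{proof}
For each nonempty open $V$ there is a number $N(V)\geq1$ such that, whatever the
dense set $D$, some $N(V)$ translates $zV$ with $z\in D$ cover $C$. Indeed, take
$B(v,2r)\subs V$ and cover $C$ by finitely many balls $B(c_i,r)$. Since $Dv$ is
dense, there are $z_i\in D$ with $d(z_iv,c_i)<r$, and then $B(c_i,r)\subs z_iV$.
Put also $N(\emptyset)=1$.

Let $U_0,U_1,\dots$ list a base of nonempty open sets, each of them infinitely
many times. Choose recursively closed balls $B_n\subs U_n\setminus\{e\}$ so small
that
\begin{equation}\label{small}
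  N(V_k)\,h(\diam B_n)\leq2^{-n}\quad\text{for all }k\leq n,
  \qquad\text{where }V_k=U_k\setminus\bigcup_{j<k}B_j.
\end{equation}
This is possible because the open sets $V_0,\dots,V_n$ are known before $B_n$ is
chosen. The set $P=\grG\setminus\bigcup_nB_n$ is $G_\del$, is nowhere dense and
contains $e$.

Let $D$ be dense and $Q$ a portion of $P$. There are arbitrarily large $k$ with
$\emptyset\neq P\cap U_k\subs Q$. For such $k$, the set $V_k$ is nonempty and
$V_k\setminus Q\subs\bigcup_{n\geq k}B_n$. Cover $C$ by translates $z_iV_k$, where
$z_i\in D$ and $i<N(V_k)$. Then
\[
  C\setminus DQ\subs\bigcup_{i<N(V_k)}z_i(V_k\setminus Q)
  \subs\bigcup_{i<N(V_k)}\ \bigcup_{n\geq k}z_iB_n.
\]
By~\eqref{small}, the $h$-sum of this cover is at most $\sum_{n\geq k}2^{-n}$,
which is arbitrarily small.
\end{proof}

\begin{prop}\label{hard}
Every $\MM$-additive set $X\subs\grG$ is \ssmz{}.
\end{prop}
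\begin{proof}
Let $h$ be a gauge and $C$ a compact set, and take $P$ from Lemma~\ref{key}. The
set $XP^{-1}$ is meager, so it misses the intersection of some dense open sets
$D_m$. By Lemma~\ref{baire}, $X\cap C$ is covered by countably many compact sets
$C\setminus D_mQ$. By Lemma~\ref{key} they are all $h$-null. As $\grG$ is
\si compact, Lemma~\ref{haus} shows that $X$ is \ssmz{}.
\end{proof}

\subsection*{From sharp measure zero to $\MM$-additivity}
This is the nested balls argument of Galvin, Mycielski and Solovay, adapted to
\ssmz{} sets in~\cite[Section 4]{Z2}; see also~\cite[Lemma 6]{Sh}. We apply it to
one compact set at a time, so that finitely many balls suffice.

\begin{lem}\label{step}
Let $P\subs\grG$ be compact and nowhere dense, and let $r>0$. There is
$\del\in(0,r/2)$ such that, whenever $\diam A<\del$, each ball of radius $r$
contains a ball of radius $\del$ disjoint from $AP$.
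\end{lem}
\begin{proof}
Let $Y$ be a maximal $r/3$-separated subset of the dense set $\grG\setminus P$.
Then $Y$ is closed, and each point of $\grG$ is at distance less than $r/2$ from a
point of $Y$. As $P$ is compact and misses $Y$, there is $\del\in(0,r/2)$ such
that the ball $W=B(e,\del)=W^{-1}$ satisfies $WPW\cap Y=\emptyset$.

Let $a\in A$, so that $A\subs aW$. Given $x$, choose $y\in Y$ with
$d(a^{-1}x,y)<r/2$. The ball $B(ay,\del)=ayW$ lies in $B(x,r)$ and misses
$aWP\sups AP$.
\end{proof}

\begin{prop}\label{easy}
Every \ssmz{} set $X\subs\grG$ is sharply $\MM$-additive.
\end{prop}
\begin{proof}
Cover a given $M\in\MM$ by compact nowhere dense sets $P_1\subs P_2\subs\cdots$.
Put $\eps_1=1$, and let $\eps_{n+1}$ be the $\del$ that Lemma~\ref{step} gives for
$P_n$ and $r=\eps_n$. Take a continuous gauge $h$ as in~\eqref{gauge}. By
Lemma~\ref{haus}, $X$ lies in a countable union of compact $h$-null sets. So it
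suffices to show that $KP_j$ is nowhere dense for each such set $K$ and each $j$.

Let $m\geq j$. As $h$ is continuous, $K$ has an open cover with $h$-sum below
$1/(m+1)$. Take a finite subcover $A_1,\dots,A_N$, listed by nonincreasing
diameter. Then
\[
  h(\diam A_i)<\frac1{i(m+1)}\leq\frac1{m+i},
  \qquad\text{so}\qquad\diam A_i<\eps_{m+i}.
\]
Start with any ball of radius $\eps_m$ and apply Lemma~\ref{step} $N$ times. We get
nested balls, the $i$-th of which has radius $\eps_{m+i}$ and misses
$A_iP_{m+i-1}\sups A_iP_j$. The last one misses $KP_j$. Since $\eps_m\to0$, the
set $KP_j$ is nowhere dense.
\end{proof}

Theorem~\ref{mainM} is proved, and with it Theorem~\ref{intro1}.

\section{\ssmz{}-sets and $\EE$-additive sets}

Now let $\grG=\Cset$, with Haar probability measure $\mu$ and the least
difference metric. For $s\in2^m$, the cone $[s]=\{x:s\subs x\}$ has diameter
$2^{-m}$. A set $X$ is \emph{sharply $\EE$-additive} if for each $E\in\EE$ there is
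a \si compact $F\sups X$ with $F+E\in\EE$. Theorem~\ref{intro2} follows from
Theorem~\ref{mainM} and the next result.

\begin{thm}\label{mainE}
The following conditions on $X\subs\Cset$ are equivalent.
\begin{enum}
\item $X$ is \ssmz{},
\item $X$ is $\EE$-additive,
\item $X$ is sharply $\EE$-additive.
\end{enum}
\end{thm}

Only Lemma~\ref{key} needs a replacement. The one below is a form of
Pawlikowski's theorem~\cite{Paw} that $X$ has strong measure zero if $X+E$ is Haar
null for all $E\in\EE$. Sets with independent translates serve a similar purpose
in~\cite[Lemma 10]{Sh}. We use instead the standard bent function~\cite{Rot}, a
Riesz product and Bessel's inequality.

\begin{lem}\label{keyE}
For each gauge $h$ there is a nonempty compact Haar null set $P\subs\Cset$ with
the following property: if $K\subs\Cset$ and $K+Q$ is Haar null for some portion
$Q$ of $P$, then $K$ is $h$-null.
\end{lem}
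\begin{proof}
Choose even numbers $0=m_0<m_1<\cdots$ such that
\begin{equation}\label{blocks}
  2^{m_n}16^{n+1}h(2^{-m_{n+1}})\leq2^{-n},
\end{equation}
and let $I_n=[m_n,m_{n+1})$. For $z\in\Cset$, split $z\rest I_n$ into two halves
$u,v$ and put $\beta_n(z)=(-1)^{u\cdot v}$, where $u\cdot v=\sum_iu_iv_i$. Then
$\int\beta_n\,d\mu=2^{-|I_n|/2}\in(0,\frac12]$. If $x\rest I_n\neq y\rest I_n$, the
exponent in $\beta_n(z+x)\beta_n(z+y)$ is, modulo $2$, a nonconstant affine
function of $z$. Hence the $2^{|I_n|}$ translates of $\beta_n$ are orthonormal in
$L^2(\mu)$.

Let $P=\{z:\beta_n(z)=1\text{ for all }n\}$. This compact set contains $0$. It is
Haar null, because its defining conditions are independent and each has
probability at most $3/4$. As $P$ is a product over the blocks $I_n$, finitely
many translates of any portion cover it. So if $K$ is as in the statement, then
$K+P$ is Haar null. Take an open $O\sups K+P$ with $\mu(O)\leq\frac12$, and put
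\[
  \lambda_n=\prod_{i<n}(1+\beta_i),\qquad
  a_n(x)=\int_O\lambda_n(z+x)\,\beta_n(z+x)\,d\mu(z).
\]
Note that $\lambda_0=1$, $\lambda_{n+1}-\lambda_n=\lambda_n\beta_n$,
$0\leq\lambda_n\leq2^n$ and $\int\lambda_n\,d\mu\geq1$.

Let $x\in K$. The supports of the functions $\lambda_N(\cdot+x)$ are compact and
decrease to $x+P\subs O$, so one of them lies in $O$. For this $N$,
\[
  \mu(O)+\sum_{n<N}a_n(x)=\int_O\lambda_N(z+x)\,d\mu(z)\geq1.
\]
Hence $a_n(x)>2^{-n-2}$ for some $n$.

The value $a_n(x)$ depends only on $x\rest m_{n+1}$. Fix $x\rest m_n$ and let
$x\rest I_n$ vary. The numbers $a_n(x)$ are then the inner products of the fixed
function $1_O\,\lambda_n(\cdot+x)$ with the translates of $\beta_n$. By Bessel's
inequality their squares sum to at most $4^n\mu(O)$, so at most $16^{n+1}\mu(O)$
of them exceed $2^{-n-2}$. Thus $\{x:a_n(x)>2^{-n-2}\}$ is a union of at most
$2^{m_n}16^{n+1}\mu(O)$ cones of diameter $2^{-m_{n+1}}$. These cones, for all $n$
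together, cover $K$. By~\eqref{blocks} their $h$-sum is at most $2\mu(O)$, which
can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainE}]
(iii)\Implies(ii) is clear.

(ii)\Implies(i): Let $h$ be a gauge and take $P$ from Lemma~\ref{keyE}. Since
$X+P\in\EE$, this set misses the intersection of some open sets $D_m$ of full
measure. By Lemma~\ref{baire}, $X$ is covered by countably many compact sets
$K=\Cset\setminus(D_m+Q)$. For each of them, $K+Q$ misses $D_m$ and so is Haar
null. Hence $K$ is $h$-null, and Lemma~\ref{haus} applies.

(i)\Implies(iii): Cover a given $E\in\EE$ by compact Haar null sets $E_n$. Write
$E_n^r$ for the closed $r$-neighborhood of $E_n$. Then
$h(r)=r+\sum_n2^{-n}\mu(E_n^r)$ is a gauge. If $\diam A=r$, then $A+E_n$ lies in a
translate of $E_n^r$, whose measure is at most $2^nh(r)$. So for every compact
$h$-null set $K$, the compact sets $K+E_n$ are Haar null. Therefore $F+E\in\EE$
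for the \si compact $h$-null set $F\sups X$ given by Lemma~\ref{haus}.
\end{proof}

\section{Remarks}

\subsection*{An explicit set in $\Cset$}
In the Cantor set, Lemma~\ref{key} is witnessed by a familiar set. Choose
$0=m_0<m_1<\cdots$ with $2^{m_n}h(2^{-m_{n+1}})\leq2^{-n}$. Let $P$ consist of the
points that vanish identically on none of the intervals $I_n=[m_n,m_{n+1})$.

Let $Q$ be a portion of $P$ and $D$ a dense set. For each large $k$ there is
$u\in2^{m_k}$ with $\emptyset\neq P\cap[u]\subs Q$. For $s\in2^{m_k}$ pick
$z_s\in D\cap[s+u]$. A point $x\notin D+Q$ must agree with $z_{x\rest m_k}$ on some
$I_n$ with $n\geq k$. For a given $n$, the points that do so form $2^{m_n}$ cones
of diameter $2^{-m_{n+1}}$. So the complement of $D+Q$ has a cover with $h$-sum at
most $\sum_{n\geq k}2^{-n}$.

\subsection*{Left and right}
In a nonabelian group one could define $\MM$-additivity by $MX$ instead of $XM$.
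The choice does not matter. The first part of the following corollary extends
results of~\cite{Z1,Z2}.

\begin{coro}
Let $\grG$ and $\grG'$ be non-discrete locally compact Polish groups.
\begin{enum}
\item Continuous maps $f\colon\grG\to\grG'$ send $\MM$-additive sets to
$\MM$-additive sets.
\item A set $X\subs\grG$ is $\MM$-additive if and only if $MX\in\MM$ for all
$M\in\MM$.
\end{enum}
\end{coro}
\begin{proof}
(i) Let $X$ be $\MM$-additive and $C$ compact. Then $X\cap C$ is \ssmz{} by
Theorem~\ref{mainM}. As $f$ is uniformly continuous on $C$, the set $f(X\cap C)$
is \ssmz{} by Definition~\ref{def}. Hence it is $\MM$-additive, and $f(X)$ is a
countable union of such sets.

(ii) The second condition says that $X^{-1}$ is $\MM$-additive. Apply (i) to the
map $x\mapsto x^{-1}$.
\end{proof}

\end{document}
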